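\documentclass[reqno,a4paper,11pt]{amsart}
\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ds}{(-\Delta)^\sigma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short existence proof for an elliptic problem with fractional nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the existence and uniqueness theorem of Abatangelo and Cozzi for the Laplacian perturbed by a subcritical power of the fractional Laplacian. The solution comes from a single fixed-point argument among bounded continuous functions, with no weighted Sobolev spaces and no approximation of the nonlinear problem. The proof also covers Lipschitz domains and sublinear powers.
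\end{abstract}

\maketitle

\section{Introduction}

Let~$\Omega\subseteq\R^N$ be a bounded domain, $\s\in(0,1)$, and~$p>0$. This note is about the problem
\begin{equation}\label{prob}
\left\lbrace\begin{aligned}
-\Delta u+\Phi\big(\Ds u\big) &= f && \text{in }\Omega\\
u &= g && \text{on }\partial\Omega\\
u &= h && \text{in }\R^N\setminus\overline\Omega,
\end{aligned}\right.
\end{equation}
where~$\Phi(t):=|t|^{p-1}t$, with~$\Phi(0)=0$, and the fractional Laplacian is the pointwise limit
\begin{equation}\label{def:Ds}
\Ds u(x):=\lim_{r\downarrow0}L_ru(x),\qquad
L_ru(x):=c_{N,\s}\int_{\R^N\setminus B_r(x)}\frac{u(x)-u(y)}{|x-y|^{N+2\s}}\,dy.
\end{equation}
The value of the normalizing constant~$c_{N,\s}>0$ will play no role.

Problem~\eqref{prob} was introduced by Abatangelo and Cozzi~\cite{ac}. No compatibility between~$g$ and~$h$ is assumed, so a solution may jump across~$\partial\Omega$. The nonlinear term then blows up at the boundary, and this is the main obstacle to solvability.

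\subsection{Main results}

Our purpose is to prove the following statement by elementary means.

\begin{theorem}[Existence in the subcritical regime]\label{thm:ex}
Suppose that~$\Omega$ is a bounded Lipschitz domain and that~$0<p<1/\s$. Let~$f$ be locally H\"older continuous in~$\Omega$, with
\[
\dist(\cdot,\partial\Omega)^{2-\alpha}f\in L^\infty(\Omega)\quad\text{for some }\alpha>0.
\]
Then, for all~$g\in C^0(\partial\Omega)$ and~$h\in L^\infty(\R^N\setminus\overline\Omega)$, exactly one function~$u\in L^\infty(\R^N)\cap C^2(\Omega)\cap C^0(\overline\Omega)$ solves~\eqref{prob}.
\end{theorem}

For~$\partial\Omega\in C^2$ and~$p\ge1$ this is~\cite[Theorem~1.1]{ac}. The statement fails if~$\s p\ge1$ or~$\alpha=0$, by~\cite[Theorems~1.3 and~1.4]{ac}.

The proof in~\cite{ac} cuts the nonlinearity off near~$\partial\Omega$ and solves the resulting problems in H\"older spaces. The cut-off is then removed by means of weighted Bessel potential spaces, their complex interpolation, a weighted Calder\'on--Zygmund estimate, and a bound for~$\Ds$ on that scale. We know of no other proof. The related existence results of Biagi, Dipierro, Valdinoci, and Vecchi~\cite{bdvv} and of Abatangelo, Affili, and Cozzi~\cite{aac} concern linear equations with~$g=h=0$. The latter work uses a fixed point in weighted H\"older spaces and aims at sharp boundary regularity.

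We take as unknown the bounded continuous function
\[
w=\dist(\cdot,\partial\Omega)^{2\s}\Ds u.
\]
This turns~\eqref{prob} into an equation of the form~$w+S\Phi(w)=w_0$, with~$S$ linear and compact. The key point is that~$\Ds u(x)$ depends only on the spherical means of~$u$ around~$x$, and these are controlled by~$\Delta u$ alone. No estimate on the Hessian is therefore needed, and the supremum norm suffices throughout.

The weighted spaces enter~\cite{ac} at one more place, the construction of solutions that are infinite on~$\partial\Omega$. They can be avoided there too, and we recover~\cite[Theorem~1.5]{ac}.

\begin{theorem}[Large solutions]\label{thm:large}
Suppose that~$\partial\Omega\in C^2$ and~$\frac{3-\s}{1+\s}<p<\frac1\s$. Then some~$u\in L^1(\R^N)\cap C^2(\Omega)$ solves~\eqref{prob} with~$f=0$, $g=+\infty$, and~$h=0$, and obeys, for a constant~$C>0$,
\[
0<u\le C\,\dist(\cdot,\partial\Omega)^{-2(1-\s p)/(p-1)}\quad\text{in }\Omega.
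\]
\end{theorem}

Several ingredients have antecedents. A priori bounds that combine the maximum principle with interpolation are traditional for gradient nonlinearities, see Amann and Crandall~\cite{amann}, and they are used in~\cite{ac} for the truncated problems. From~\cite{ac} we also keep the Leray--Schauder theorem, the subtraction of an extension of the data, and the lower bound on~$\Ds\chi_\Omega$. Inequality~\eqref{interp} below is a localized form of the moment inequality for fractional powers of operators, \textit{cf.}~\cite{bala}. Sharp whole-space versions are due to Babenko, Parfinovich, and Pichugov~\cite{bpp}.

Sections~\ref{sec:means}--\ref{sec:CP} contain one lemma each, and Theorem~\ref{thm:ex} is deduced from them in Section~\ref{sec:ex}. Section~\ref{sec:large} is needed only for Theorem~\ref{thm:large}.

\subsection{Notation and classical tools}

We write~$\delta:=\dist(\cdot,\R^N\setminus\Omega)$ and~$\|\cdot\|:=\|\cdot\|_{L^\infty(\Omega)}$. With this norm,
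\[
\X:=C^0(\Omega)\cap L^\infty(\Omega)\qquad\text{and}\qquad
\X_0:=\big\{v\in C^0(\R^N):v=0\text{ in }\R^N\setminus\Omega\big\}
\]
are Banach spaces. Laplacians are understood in the sense of distributions. We set
\[
\A:=\big\{u\in L^1(\R^N,\mu)\cap C^0(\Omega):\Delta u\in L^\infty_\loc(\Omega)\big\},
\qquad d\mu:=(1+|y|)^{-N-2\s}\,dy.
\]
Positive constants~$c$ and~$C$ depend only on~$\Omega$ and on the fixed exponents, and their values may vary.

Apart from the maximum principle for subharmonic functions, the proof of Theorem~\ref{thm:ex} uses three textbook facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3.5em]
\item\label{F1} On a bounded Lipschitz domain, continuous boundary data have a harmonic extension in~$C^0(\overline\Omega)$. See~\cite[Theorem~2.14 and Problem~2.12]{gt}.
\item\label{F2} The Newtonian potential maps~$L^\infty(\Omega)$ boundedly into~$C^1(\overline B)$, for any ball~$B$. Hence, by Weyl's lemma, each~$u\in\A$ lies in~$C^1(\Omega)$, and local bounds on~$u$ and~$\Delta u$ give local bounds on~$\nabla u$. If~$\Delta u$ is locally H\"older continuous, then~$u\in C^2(\Omega)$. See~\cite[Lemmas~4.1 and~4.2]{gt}.
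\item\label{F3} (Leray--Schauder) Let~$T$ be a continuous map of a Banach space into itself that sends bounded sets to relatively compact ones. If the solutions of~$w=\lambda T(w)$, with~$\lambda\in(0,1]$, form a bounded set, then~$T$ has a fixed point. See~\cite[Theorem~11.3]{gt}.
\end{enumerate}

\section{Spherical means and the fractional Laplacian}\label{sec:means}

The following lemma provides every estimate from above on~$|\Ds u|$ that we need.

\begin{lemma}\label{lem:means}
Let~$u\in\A$.
\begin{enumerate}[label=$\roman*)$,leftmargin=3em]
\item The limit in~\eqref{def:Ds} exists at each~$x\in\Omega$ and, for~$0<r<\delta(x)$,
\begin{equation}\label{remainder}
\big|\Ds u(x)-L_ru(x)\big|\le Cr^{2-2\s}\|\Delta u\|_{L^\infty(B_r(x))}.
\end{equation}
\item The function~$\Ds u$ is locally H\"older continuous in~$\Omega$.
\item If~$u\in L^\infty(\R^N)$ and~$\delta^2\Delta u\in L^\infty(\Omega)$, then
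\begin{equation}\label{interp}
\|\delta^{2\s}\Ds u\|\le C\|u\|_{L^\infty(\R^N)}^{1-\s}\Big(\|u\|_{L^\infty(\R^N)}+\|\delta^2\Delta u\|\Big)^\s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ Let~$m(\rho)$ be the average of~$u$ over~$\partial B_\rho(x)$. For~$\rho\le r$,
\begin{equation}\label{mean}
m(\rho)-u(x)=\int_0^\rho\frac{t}{N|B_t|}\int_{B_t(x)}\Delta u(y)\,dy\,dt.
\end{equation}
This is the divergence theorem if~$u$ is smooth, and it follows by mollification in general. Thus~$|m(\rho)-u(x)|\le\rho^2\|\Delta u\|_{L^\infty(B_r(x))}$. In polar coordinates,
\[
L_\eps u(x)-L_ru(x)=c_{N,\s}|\partial B_1|\int_\eps^r\frac{u(x)-m(\rho)}{\rho^{1+2\s}}\,d\rho,
\]
and the claim follows as~$\eps\downarrow0$. The constant in~\eqref{remainder} depends only on~$N$ and~$\s$, and the argument works on any open set.

$ii)$ Let~$\eta\in C_c^\infty(\Omega)$ be equal to~$1$ near a given point of~$\Omega$. Then~$\Ds\big((1-\eta)u\big)$ is smooth near that point. By~\ref{F2}, the function~$\varphi:=\eta u$ is Lipschitz and has bounded Laplacian in~$\R^N$. We apply~\eqref{remainder} to~$\varphi(\cdot+z)-\varphi$, whose supremum norm is~$O(|z|)$, and get
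\[
\big|\Ds\varphi(x+z)-\Ds\varphi(x)\big|\le C_\varphi\big(r^{2-2\s}+r^{-2\s}|z|\big)
\quad\text{for all }x,z\in\R^N,\ r>0.
\]
The choice~$r=|z|^{1/2}$ gives H\"older continuity with exponent~$1-\s$.

$iii)$ Write~$A:=\|u\|_{L^\infty(\R^N)}$, which we may assume positive, and~$B:=\|\delta^2\Delta u\|$. Take~$r=\eps\delta(x)$ with~$0<\eps\le1/2$. Since~$|L_ru(x)|\le Cr^{-2\s}A$ and~$\delta\ge\delta(x)/2$ in~$B_r(x)$, estimate~\eqref{remainder} yields
\[
\delta(x)^{2\s}\big|\Ds u(x)\big|\le C\big(\eps^{-2\s}A+\eps^{2-2\s}B\big).
\]
Choose~$\eps$ so that~$4\eps^2=A/(A+B)$.
\end{proof}

\section{A barrier for the Poisson equation}\label{sec:barrier}

Consider the bounded set~$E:=\{y\in\R^N\setminus\Omega:\dist(y,\Omega)\le\diam(\Omega)\}$. A bounded Lipschitz domain has exterior cones of uniform size. Placing one at a boundary point nearest to~$x\in\Omega$, we see that~$|E\cap B_{2\delta(x)}(x)|\ge c\,\delta(x)^N$. Hence, for each~$s>0$,
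\begin{equation}\label{density}
\int_E\frac{dy}{|x-y|^{N+s}}\ge c\,\delta(x)^{-s}\quad\text{for all }x\in\Omega.
\end{equation}

This inequality makes a Riesz potential of~$E$ a barrier for singular sources. The solvability statement that results is well known: see~\cite[Theorem~4.9 and Problem~4.6]{gt} for smooth domains, and Ancona~\cite{ancona} and Hara~\cite{hara} for barriers in much rougher ones.

\begin{lemma}\label{lem:green}
For each~$a>0$ there is a compact linear operator~$G_a:\X\to\X_0$ such that
\[
-\Delta G_aF=\delta^{a-2}F\quad\text{in }\Omega,\qquad\text{for all }F\in\X.
\]
\end{lemma}

\begin{proof}
Fix~$0<\beta<\min\{a,1\}$ and let~$b(x):=\int_E|x-y|^{\beta-N}\,dy$. This function is non-negative and continuous in~$\R^N$. It is smooth in~$\Omega$, where, by~\eqref{density},
\[
\Delta b(x)=(N-\beta)(2-\beta)\int_E\frac{dy}{|x-y|^{N+2-\beta}}\ge c\,\delta(x)^{\beta-2}.
\]
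If~$v\in\X_0$ and~$|\Delta v|\le\Delta b$ in~$\Omega$, then~$b\pm v$ are subharmonic, so that~$|v|\le\max_{\partial\Omega}b$. By homogeneity,
\begin{equation}\label{poisson}
\|v\|\le C\|\delta^{2-\beta}\Delta v\|\quad\text{for all }v\in\X_0\cap\A.
\end{equation}

For~$k\in\N$, let~$G^kF\in\X_0$ be given in~$\Omega$ by the Newtonian potential of~$\chi_{\{\delta>1/k\}}\delta^{a-2}F$ minus the harmonic extension of its boundary values. Then~$-\Delta G^kF=\chi_{\{\delta>1/k\}}\delta^{a-2}F$. The linear operator~$G^k:\X\to\X_0$ is compact, by~\ref{F2}, the Arzel\`a--Ascoli theorem, and the maximum principle. From~\eqref{poisson} we get
\[
\|G^kF-G^lF\|\le Ck^{\beta-a}\|F\|\quad\text{for }l>k.
\]
So~$G^k$ converges in operator norm. Its limit is compact and satisfies the required equation.
\end{proof}

\section{Maximum and comparison principles}\label{sec:CP}

A second use of~\eqref{density}, now with~$s=2\s$, gives a constant~$\kappa>0$ such that
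\begin{equation}\label{kappa}
\Ds\chi_\Omega(x)=c_{N,\s}\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+2\s}}\ge\kappa\,\delta(x)^{-2\s}\quad\text{for all }x\in\Omega.
\end{equation}
Both uniqueness and the a priori bound will come from the next observation.

\begin{lemma}\label{lem:max}
Let~$v\in\A$ vanish a.e.\ outside~$\Omega$, with~$\Delta v\in C^0(\Omega)$ and~$\limsup_{\Omega\ni x\to\partial\Omega}v(x)\le0$. If~$\sup_\Omega v>0$, then at some~$x_0\in\Omega$ we have
\[
-\Delta v(x_0)\ge0\qquad\text{and}\qquad\delta(x_0)^{2\s}\Ds v(x_0)\ge\kappa\sup_\Omega v.
\]
\end{lemma}

\begin{proof}
The supremum is attained at some~$x_0\in\Omega$, and the first inequality follows from~\eqref{mean}. The integrand defining~$L_rv(x_0)$ is non-negative. Keeping only the integral over~$\R^N\setminus\Omega$ and using~\eqref{kappa}, we obtain the second one.
\end{proof}

\begin{corollary}\label{cor:CP}
Let~$u_1,u_2\in\A\cap C^2(\Omega)$ agree a.e.\ outside~$\Omega$. If~$\limsup_{\Omega\ni x\to\partial\Omega}(u_1-u_2)(x)\le0$ and
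\[
-\Delta u_1+\Phi\big(\Ds u_1\big)\le-\Delta u_2+\Phi\big(\Ds u_2\big)\quad\text{in }\Omega,
\]
then~$u_1\le u_2$ in~$\Omega$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:max}, applied to~$u_1-u_2$, gives a point where~$-\Delta u_1\ge-\Delta u_2$ and~$\Ds u_1>\Ds u_2$. This is impossible, as~$\Phi$ is strictly increasing.
\end{proof}

\section{Existence and uniqueness. Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

Uniqueness is contained in Corollary~\ref{cor:CP}. Existence takes two steps:
\begin{enumerate}[label=Step \arabic*),leftmargin=5em]
\item we rewrite~\eqref{prob} as a fixed-point equation for a compact map of~$\X$;
\item we verify the a priori bound required by~\ref{F3}.
\end{enumerate}

\subsection{Reduction to a fixed-point equation}

Define~$\psi$ in~$\overline\Omega$ as the sum of~$G_\alpha(\delta^{2-\alpha}f)$ and the harmonic extension of~$g$, and set~$\psi:=h$ elsewhere. Then~$\psi\in L^\infty(\R^N)\cap C^0(\overline\Omega)$ takes the prescribed boundary and exterior values, and~$-\Delta\psi=f$ in~$\Omega$. As~$\delta^2f$ is bounded, Lemma~\ref{lem:means} shows that
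\[
w_0:=\delta^{2\s}\Ds\psi\in\X.
\]

Since~$\s p<1$, we may set~$G:=G_{2-2\s p}$, so that~$-\Delta GF=\delta^{-2\s p}F$. Let
\[
SF:=\delta^{2\s}\Ds(GF)\quad\text{for }F\in\X.
\]
We have~$\|GF\|+\|\delta^2\Delta GF\|\le C\|F\|$. By Lemma~\ref{lem:means} again, $SF\in\X$ and
\begin{equation}\label{S}
\|SF\|\le C\|GF\|^{1-\s}\|F\|^\s.
\end{equation}
The linear operator~$S:\X\to\X$ is compact. Indeed, a bounded sequence~$(F_n)$ has a subsequence along which~$(GF_n)$ is Cauchy, and then so is~$(SF_n)$, by~\eqref{S}. The map~$w\mapsto\Phi(w)$ is continuous on~$\X$ and preserves boundedness. Therefore
\[
T(w):=w_0-S\Phi(w)
\]
is continuous on~$\X$ and sends bounded sets to relatively compact ones.

Suppose that~$w=T(w)$, and let~$u:=\psi-G\Phi(w)\in L^\infty(\R^N)\cap C^0(\overline\Omega)$. Then~$u=\psi$ outside~$\Omega$ and~$\delta^{2\s}\Ds u=T(w)=w$ in~$\Omega$. Consequently,
\[
-\Delta u=f-\delta^{-2\s p}\Phi(w)=f-\Phi\big(\Ds u\big)\quad\text{in }\Omega.
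\]
The right-hand side is locally H\"older continuous, by Lemma~\ref{lem:means}. Thus~$u\in C^2(\Omega)$ by~\ref{F2}, and~$u$ solves~\eqref{prob}. It remains to find a fixed point.

\subsection{The a priori bound}

Let~$w=\lambda T(w)$ with~$\lambda\in(0,1]$, and set~$v:=G\Phi(w)\in\X_0$. Then
\[
-\Delta v=\delta^{-2\s p}\Phi(w)\qquad\text{and}\qquad\delta^{2\s}\Ds v=w_0-\frac w\lambda\qquad\text{in }\Omega.
\]
If~$\sup_\Omega v>0$, take~$x_0$ as in Lemma~\ref{lem:max}. The first identity gives~$w(x_0)\ge0$, and the second then gives~$\kappa\sup_\Omega v\le w_0(x_0)$. Arguing in the same way with~$-v$, we conclude that
\[
\|G\Phi(w)\|\le\kappa^{-1}\|w_0\|.
\]
Inserting this into~\eqref{S}, with~$F=\Phi(w)$, we arrive at
\[
\|w\|\le\|w_0\|+\|S\Phi(w)\|\le\|w_0\|+C\|w_0\|^{1-\s}\|w\|^{\s p}.
\]
As~$\s p<1$, this bounds~$\|w\|$ independently of~$\lambda$. By~\ref{F3} the map~$T$ has a fixed point, and Theorem~\ref{thm:ex} is proved.\qed

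\section{Large solutions. Proof of Theorem~\ref{thm:large}}\label{sec:large}

As in~\cite{ac}, we send the boundary datum to infinity while staying below a supersolution. The difference lies in the compactness argument, which here uses only~\eqref{remainder} and~\ref{F2}. Under the assumptions of Theorem~\ref{thm:large} we have~$p>1$ and
\[
\gamma:=-\frac{2(1-\s p)}{p-1}\in(\s-1,0),\qquad(\gamma-2\s)p=\gamma-2.
\]
The supersolution is the one of~\cite[Lemma~7.1]{ac}. It rests on an estimate of Chen, Felmer, and Quaas~\cite[Proposition~3.2]{cfq}, which we reprove by a standard blow-up. We use the classical fact that~$W(y):=y_N^{\s-1}\chi_{\{y_N>0\}}$ satisfies~$\Ds W=0$ in~$\{y_N>0\}$, see, \textit{e.g.},~\cite[Lemma~4.1]{adfjs}.

\begin{lemma}\label{lem:super}
There is~$\overline u\in L^1(\R^N)\cap C^2(\Omega)$, vanishing outside~$\Omega$, such that
\[
c\,\delta^\gamma\le\overline u\le C\delta^\gamma\qquad\text{and}\qquad-\Delta\overline u+\Phi\big(\Ds\overline u\big)\ge0\qquad\text{in }\Omega.
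\]
\end{lemma}

\begin{proof}
The signed distance to~$\partial\Omega$ is of class~$C^2$ near~$\partial\Omega$, see~\cite[Lemma~14.16]{gt}. Pick a positive~$V\in C^2(\Omega)$ equal to~$\delta^\gamma$ near~$\partial\Omega$, and extend it by zero. Then~$|\Delta V|\le C\delta^{\gamma-2}$ in~$\Omega$. Fix~$q>1$ with~$\gamma q>-1$. Flattening the boundary gives
\begin{equation}\label{Vq}
\int_{B_R(z)}V^q\le CR^{N+\gamma q}\quad\text{for all }z\in\partial\Omega
\end{equation}
and small~$R$. The same bound then holds for all~$R>0$, since~$V\in L^q(\R^N)$ and~$N+\gamma q>0$.

Let~$x_n\in\Omega$ with~$t_n:=\delta(x_n)\to0$. For each~$n$, choose orthonormal coordinates in which~$0\in\partial\Omega$ and~$x_n=t_ne_N$, and set~$V_n:=t_n^{-\gamma}V(t_n\,\cdot)$. The rescaled signed distances converge to~$y_N$ in~$C^2_\loc(\R^N)$. Hence~$V_n\to W^\theta$ a.e.\ and in~$C^2(B_{1/2}(e_N))$, where~$\theta:=\gamma/(\s-1)\in(0,1)$. By~\eqref{Vq} we have~$\int_{B_R}V_n^q\le CR^N$ for~$R\ge1$, so~$(V_n)$ is bounded in~$L^q(\R^N,\mu)$. By Vitali's theorem it converges in~$L^1(\R^N,\mu)$. Using~\eqref{remainder}, we obtain
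\[
t_n^{2\s-\gamma}\Ds V(x_n)=\Ds V_n(e_N)\longrightarrow\Ds(W^\theta)(e_N)>\theta\,\Ds W(e_N)=0,
\]
where the inequality holds because~$1-t^\theta>\theta(1-t)$ for~$0\le t\ne1$.

Thus~$\Ds V\ge c\,\delta^{\gamma-2\s}$ near~$\partial\Omega$, while~$\Ds V$ is bounded in the rest of~$\Omega$. By~\eqref{kappa}, for~$B$ large we have~$\Ds(V+B\chi_\Omega)\ge c\,\delta^{\gamma-2\s}$ in all of~$\Omega$. The function~$\overline u:=A(V+B\chi_\Omega)$ then satisfies
\[
-\Delta\overline u+\Phi\big(\Ds\overline u\big)\ge\big(c^pA^p-CA\big)\delta^{\gamma-2},
\]
which is positive for~$A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For~$j\in\N$, let~$u_j$ solve~\eqref{prob} with~$f=0$, $g=j$, and~$h=0$. Corollary~\ref{cor:CP} gives~$0\le u_j\le u_{j+1}\le\overline u$ in~$\Omega$. So~$u_j$ converges, pointwise in~$\Omega$ and in~$L^1(\R^N)$, to a function~$u$ that vanishes outside~$\Omega$ and satisfies~$0\le u\le C\delta^\gamma$ in~$\Omega$. Since~$u\ge u_j$ in~$\Omega$ for each~$j$, it tends to~$+\infty$ at~$\partial\Omega$.

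By the construction in Section~\ref{sec:ex}, each~$w_j:=\delta^{2\s}\Ds u_j$ is bounded. Hence
\[
M_j:=1+\|\delta^\nu w_j\|<\infty,\qquad\text{where }\nu:=\frac{N(1-\s)}{1-\s p}\ge N.
\]
We claim that~$M_j\le C$. Let~$x\in\Omega$ and~$r=\eps\delta(x)$, with~$0<\eps\le1/2$. Using~$u_j\le C\delta(x)^{-N}$ in~$B_{\delta(x)/2}(x)$ and~$\|u_j\|_{L^1(\R^N)}\le C$ outside this ball, we find~$|L_ru_j(x)|\le Cr^{-2\s}\delta(x)^{-N}$. The equation gives~$\delta^2|\Delta u_j|\le C|w_j|^p\le CM_j^p\delta^{-\nu p}$. By~\eqref{remainder},
\[
|w_j(x)|\le C\Big(\eps^{-2\s}\delta(x)^{-N}+\eps^{2-2\s}M_j^p\,\delta(x)^{-\nu p}\Big).
\]
Choose~$4\eps^2=M_j^{-p}\big(\delta(x)/\diam(\Omega)\big)^{\nu p-N}$. Since~$\s\nu p+(1-\s)N=\nu$, both terms are at most~$CM_j^{\s p}\delta(x)^{-\nu}$. Thus~$M_j\le1+CM_j^{\s p}$, and the claim follows.

The functions~$\Delta u_j$ are therefore locally bounded, uniformly in~$j$. By~\ref{F2}, $u_j\to u$ locally uniformly in~$\Omega$, and~$u\in\A$. For fixed~$r$ we have~$L_r(u_j-u)\to0$ uniformly on each compact set~$K\subseteq\Omega$. Hence~\eqref{remainder} gives
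\[
\limsup_{j\to\infty}\big\|\Ds(u_j-u)\big\|_{L^\infty(K)}\le C_Kr^{2-2\s}\quad\text{for all small }r>0.
\]
So~$\Ds u_j\to\Ds u$ locally uniformly, and~$\Delta u=\Phi(\Ds u)$ in~$\Omega$. Lemma~\ref{lem:means} and~\ref{F2} show that~$u\in C^2(\Omega)$. Finally, at a zero of~$u$ in~$\Omega$ we would have~$\Delta u\ge0>\Ds u$, against the equation. Hence~$u>0$ in~$\Omega$.
\end{proof}

\section{Comments and open questions}

\begin{enumerate}[label=$\roman*)$,leftmargin=3em]
\item In Theorem~\ref{thm:ex}, the Lipschitz regularity of~$\partial\Omega$ serves only to guarantee~\ref{F1}, inequality~\eqref{density}, and~$|\partial\Omega|=0$. The proof applies to every bounded open set with these three properties.

\item Lemma~\ref{lem:means} depends on the rotational invariance of the kernel in~\eqref{def:Ds}. The argument does not cover, as it stands, the anisotropic kernels considered in~\cite{aac}.

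\item The uniqueness of the large solution, and a lower bound on its blow-up rate matching that of Theorem~\ref{thm:large}, were left open in~\cite{ac}. We do not address them here.
\end{enumerate}

\end{document}
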